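\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue!42!black,citecolor=blue!42!black,urlcolor=blue!42!black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\title{A short proof of the tower transition\\ in majority bootstrap percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Why does the height of a tower of twos decide whether majority bootstrap
percolation fills a high-dimensional torus? Koval and Peres proved that the
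critical density on $\ZZ_n^d$ tends to $(1-\rho)/(2-\rho)$ when
$(\log_2^*n)/d\to\rho\in[0,1]$. They obtained the same limit for boxes with
$n\ge d$, and the limit $\max\{1/2,1-2^{-1/a}\}$ for boxes with $n/d\to a$.
We give a simpler proof of all three statements. The lower bound needs one
local estimate, a count of two-step walks from a site. The upper bound uses
an oriented path and a single induction step, which serves both for sides
of tower size and for sides linear in $d$. The only results quoted are the
inequalities of Hoeffding and Harris.
\end{abstract}

\section{Introduction}\label{sec:intro}
Infect the sites of a finite graph $G$ independently with probability $p$,
and then keep infecting any healthy site that has at least $d$ infected
neighbours. No site recovers. The graph \emph{fills} if every site is
infected in the end, and the critical density $p_c(G,d)$ is the infimum of
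the $p$ for which this has probability at least $1/2$. We consider the
torus $\ZZ_n^d$ with $n\ge3$ and the box $[n]^d=\{1,\ldots,n\}^d$, both with
nearest-neighbour edges. The threshold remains $d$ on the boundary of the box.

The dependence of $p_c$ on the relative growth of $n$ and $d$ was posed as a
problem by Balogh, Bollob\'as and Morris~\cite{BBM}.
Morris~\cite[\S4.1]{Morris} predicted that the torus first reaches critical
density $1/4$ when $n$ is a tower of twos whose height has order $d$.
Koval and Peres answered both questions. Let $\T_0=1$ and
$\T_{j+1}=2^{\T_j}$, and let $H(n)$ be the least $j\ge0$ with $\T_j\ge n$.

\begin{theorem}[Koval and Peres {\cite[Theorem~1.1]{KP}}]\label{thm:main}
Let $d\to\infty$ and write $\rho=\min\{H(n)/d,1\}$. The estimate
\begin{equation}\label{eq:curve}
 p_c(G,d)=\frac{1-\rho}{2-\rho}+o(1)
\end{equation}
holds for $G=\ZZ_n^d$ uniformly over $n\ge3$, and for $G=[n]^d$ uniformly
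over $n\ge d$. If $n/d\to a\in(0,\infty)$, then
\begin{equation}\label{eq:linear}
 p_c([n]^d,d)\longrightarrow\max\{1/2,\,1-2^{-1/a}\}.
\end{equation}
\end{theorem}

The curve in~\eqref{eq:curve} is strictly decreasing and the error is
uniform. Hence the least $n$ with $p_c(\ZZ_n^d,d)\le1/4$ has $H(n)\sim2d/3$.

This note gives a simpler proof of the whole of Theorem~\ref{thm:main}.
The paper~\cite{KP} also contains finer results, on the final density and
on the second-order term of $p_c$, which we do not reprove.

\subsection*{Counting healthy neighbours}
We never follow the process in time. Let $W$ be the set of initially healthy
sites and put $q=1-p$. A \emph{core} is a nonempty set $S\subset W$ in which
every site has fewer than $d$ neighbours outside $S$. No site of a core can
be the first of that core to be infected, and the final healthy set is
either empty or a core. So the graph fills exactly when it has no core.
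The box is a spanning subgraph of the torus, so a core of the torus is a
core of the box. In particular
\begin{equation}\label{eq:compare}
 p_c(\ZZ_n^d,d)\le p_c([n]^d,d)\qquad(n\ge3).
\end{equation}

On the torus, each site of a core needs more than $d$ neighbours in the core.
If $h$ of its $2d$ directions are unavailable, the others lead on average to
$q(2d-h)$ sites of $W$. With $h=\rho d$ the two numbers balance when
\[
 q(2-\rho)=1,
\]
and this is the curve in~\eqref{eq:curve}. Each half of the proof shows that
one level of the tower is worth one direction.

For the lower bound we hide the sites with atypical surroundings in
rectangles of $H(n)$ different scales. A site outside them loses at most one
direction per scale, and a double count produces a core. For the upper bound
we slide an infected cube until its front meets a core. The layer behind the
front is infected, so one direction is lost, and the price is one exponential
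in the side length. Once enough directions are lost, a core would contain a
long oriented path of atypical sites.

\subsection*{Earlier work}
The model goes back to Chalupa, Leath and Reich~\cite{CLR}. In fixed
dimension, the scale of $p_c$ was found by Aizenman and Lebowitz~\cite{AL},
Cerf and Cirillo~\cite{CC} and Cerf and Manzo~\cite{CM}, and the sharp
constant by Holroyd~\cite{Holroyd} in the plane and by Balogh, Bollob\'as,
Duminil-Copin and Morris~\cite{BBDCM} in general. Exponential rates for the
failure probability were studied by Andjel, Mountford and
Schonmann~\cite{AMS}. For growing dimension, \cite{BBM} gives the limit
$1/2$ on tori with $\log\log n=O(\sqrt{d/\log d})$.

The closest work is~\cite{KP}, and we keep its overall plan. From it we take
the cover with one rectangle per scale, the use of the initial states just
outside a face, the division of a box into cells, the use of slabs, and the
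empty lines that give the second term in~\eqref{eq:linear}. The
simplifications are as follows.
\begin{itemize}
\item The lower bound in~\cite[\S2]{KP} uses witness trees of depth two, a
Chernoff bound for overlapping functions, and a union bound over all local
traces of the rectangles. Here all three give way to one application of
Hoeffding's inequality and a deterministic count (Lemmas~\ref{lem:regular}
and~\ref{lem:core}). Our scales depend on neither $p$ nor $d$.
\item The upper bound in~\cite{KP} has two inductions on the dimension.
Their Proposition~3.3 treats towers by block renormalisation. Their
Lemma~3.4 treats linear sides by slabs, and quotes~\cite{BBDCM}. We make the
slab argument self-contained and uniform in the dimension, so that it does
both jobs (Lemma~\ref{lem:step}). The renormalisation and the quoted
theorem are then unnecessary.
\item The induction starts from an oriented path (Lemma~\ref{lem:path}),
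along which independence is automatic. This replaces their estimate for
general paths. Their two-round analysis at $p=1/2$ is not needed.
\end{itemize}
Several ingredients are older. Merging rectangles until a side first becomes
long is from~\cite{AL}. Sorting rare defects into separated islands of
increasing rank is a method of G\'acs; see Durand, Romashchenko and
Shen~\cite{DRS}. Relaxing the threshold to halt the process, and counting
edges into the second neighbourhood, both appear in~\cite{BBM}. Induction
through faces and the link with oriented percolation go back to
Schonmann~\cite{Schonmann}.

We quote two inequalities. If $Z=\sum_z c_z\xi_z$ with independent
$\xi_z\in\{0,1\}$ and $w>0$, then each of the events $Z-\EE Z\ge w$ and
$Z-\EE Z\le-w$ has probability at most $\exp\{-2w^2/\sum_z c_z^2\}$
(Hoeffding~\cite{Hoeffding}). If two events $A,A'$ are decreasing in $W$,
then $\PP(A\cap A')\ge\PP(A)\PP(A')$ (Harris~\cite{Harris}).

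Throughout, $p\in(0,1)$ is fixed. A \emph{direction} is one of the vectors
$\pm e_j$, and the length of a side is its number of sites.
Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:upper}
proves the upper bounds and deduces the theorem.

\section{The lower bound}\label{sec:lower}
In this section the graph is the torus, distances are in $\ell^\infty$, and
$B(x,r)$ is the closed ball. A \emph{rectangle} is a product of arcs, called
its sides. It is \emph{proper} if every side omits at least two points of
the cycle. A point outside such a side has at most one neighbour in it.

\subsection{A core among regular sites}
For sets of directions $E$ and $D$, put
\[
 Z_x(E,D)=\#\{(u,v)\in E\times D:\ x+u+v\in W\}.
\]
Call $x$ \emph{$\delta$-regular} if
$\bigl|Z_x(E,D)-q|E||D|\bigr|\le\delta d^2$ for all $E$ and $D$. This
property is determined by $W\cap B(x,2)$.

\begin{lemma}[Irregular sites are rare]\label{lem:regular}
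For $\delta>0$, a given site fails to be $\delta$-regular with probability
at most $2\cdot16^d e^{-\delta^2d^2/6}$.
\end{lemma}
\begin{proof}
Write $Z_x(E,D)=\sum_z c_z\mathbf 1_{z\in W}$. We have $c_x\le2d$, and
$c_z\le2$ for $z\ne x$ because distinct sites have at most two common
neighbours. Since $\sum_z c_z\le4d^2$, it follows that
$\sum_z c_z^2\le12d^2$. Apply Hoeffding's inequality to each of the $16^d$
pairs $(E,D)$.
\end{proof}

The next lemma is deterministic, so its rectangles may depend on $W$ in any
way.

\begin{lemma}[A core outside the rectangles]\label{lem:core}
Let $\eps>0$, $d>4/\eps^2$ and $0\le h\le d$, with $q(2d-h)\ge(1+2\eps)d$.
Consider a family of proper rectangles, at most $h$ of which meet any ball
$B(x,2)$, and let $U$ be the complement of their union. If $U$ is nonempty
and all its sites are $(\eps^2/2)$-regular, then the torus has a core.
\end{lemma}
\begin{proof}
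Call a site of $U$ \emph{strong} if it has at least $(1+\eps)d$ neighbours
in $U\cap W$, and \emph{weak} otherwise. Fix $x\in U$. Let $D$ be the set
of directions from $x$ into $U$, and $E\subset D$ the set of those that
lead to weak sites.

Let $R$ be one of the rectangles, and call an axis \emph{wrong} if that
coordinate of $x$ lies outside the side of $R$. If $x+u\in R$, the axis of
$u$ is the only wrong one, and $u$ is unique because $R$ is proper. Hence
$|D|\ge2d-h$. Next suppose $x+u+v\in R$ with $u,v\in D$. None of $x$, $x+u$,
$x+v$ is in $R$, so the wrong axes are exactly the axes of $u$ and $v$.
If there is one wrong axis, then $u=v$, which leaves two choices. If there
are two, then $u$ and $v$ are determined up to order. Thus $R$ accounts
for at most two pairs, and $x+u+v\in U$ for all but at most $2h\le2d$ pairs
in $D\times D$.

Count the edges from the weak neighbours of $x$ into $U\cap W$. Since $x$
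is regular,
\[
 (1+\eps)d\,|E|\ \ge\ Z_x(E,D)-2d\ \ge\ (1+2\eps)d\,|E|-\eps^2d^2/2-2d .
\]
So $|E|\le\eps d/2+2/\eps<\eps d$: every site of $U$ has fewer than
$\eps d$ weak neighbours. The hypothesis forces $\eps\le1/2$, so
$|E|<d\le|D|$ and strong sites exist. Each strong site has more than
$(1+\eps)d-\eps d=d$ strong neighbours in $W$. The strong sites in $W$
therefore form a core.
\end{proof}

\subsection{Hiding the irregular sites}
\begin{lemma}[A cover by $H(n)$ scales]\label{lem:cover}
Let $Q_0\subset\ZZ_n^d$ be a random set. Suppose each event $\{x\in Q_0\}$
is determined by $W\cap B(x,2)$ and has probability at most $2^{-96d}$.
With probability at least $1-2^{-d}$, the set $Q_0$ is covered by a family
of proper rectangles that avoid the origin, at most $H(n)$ of which meet
any ball $B(x,2)$.
\end{lemma}
\begin{proof}
Put $t_i=\T_{i+3}$ and $r_i=t_i^2$. Then $r_1=2^{32}$, $r_{i+1}=4^{t_i}$ and
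$t_{i+1}\ge12r_i$. Let $Q_{i+1}$ consist of the sites $x$ for which
$B(x,r_{i+1}/2)$ contains $t_{i+1}$ sites of $Q_i$ at pairwise distances
greater than $2r_i$. By induction, $\{x\in Q_i\}$ is determined by
$W\cap B(x,r_i)$ and has probability at most $r_{i+1}^{-3d}$. Indeed,
separated sites belong to $Q_i$ independently, so
\[
 \PP(x\in Q_{i+1})\le\bigl[(r_{i+1}+1)^d\,r_{i+1}^{-3d}\bigr]^{t_{i+1}}
 \le64^{-dt_{i+1}}=r_{i+2}^{-3d}.
\]
Hence, except with probability at most $\sum_{i\ge0}r_{i+1}^{-d}\le2^{-d}$,
\begin{equation}\label{eq:clear}
 Q_i\cap B(0,r_{i+1})=\varnothing\qquad\text{for all }i\ge0.
\end{equation}
Assume this, and let $J\ge0$ be least with $r_{J+1}\ge n$. Then $J\le H(n)$
and $Q_J=\varnothing$, so $Q_0\subset\bigcup_{i<J}(Q_i\setminus Q_{i+1})$.
It suffices to cover each of these $J$ sets by proper rectangles avoiding
the origin, with no ball $B(x,2)$ meeting two of them.

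Fix $i<J$ and write $r=r_{i+1}<n$. Begin with the cubes $B(z,2)$ with
centres $z\in Q_i\setminus Q_{i+1}$. While two rectangles $\prod I_j$ and
$\prod I_j'$ intersect, replace them by $\prod(I_j\cup I_j')$. At all times,
each side of a rectangle is the union of the projections of the cubes
merged into it.

No side ever becomes longer than $r/4$. Otherwise consider the first
rectangle with such a side. All its sides have length at most $r/2<n/2$.
Since $3r_it_{i+1}\le r/4$, we can mark $t_{i+1}$ points of the long side at
spacing $3r_i$. Each is within $2$ of the projection of a centre in the
rectangle. These centres have pairwise distances at least $3r_i-4>2r_i$,
and all are within $r/2$ of any one of them. That one belongs to
$Q_{i+1}$, a contradiction.

The final rectangles are thus disjoint and proper. They avoid the origin
by~\eqref{eq:clear}, since each contains a site of $Q_i$. Remove two points
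from each end of every side. The trimmed rectangles still contain the
centres. If $B(x,2)$ meets one of them, then $x$ lies in its untrimmed
version, so $B(x,2)$ meets no other.
\end{proof}

\begin{proposition}[Below the curve]\label{prop:lower}
Fix $\rho\in[0,1]$ with $q(2-\rho)>1$. For large $d$, every torus with
$H(n)\le\rho d$ fills with probability at most $2^{-d}$.
\end{proposition}
\begin{proof}
Write $q(2-\rho)=1+2\eps$ and let $Q_0$ be the set of sites that are not
$(\eps^2/2)$-regular. For large $d$, Lemma~\ref{lem:regular} allows us to
apply Lemma~\ref{lem:cover}. When the cover exists, Lemma~\ref{lem:core}
with $h=H(n)$ gives a core.
\end{proof}

\section{Sliding a cube through a box}\label{sec:upper}
We bound the probability that a core passes through a face when some
directions are already lost. Faces of the boundary of $[n]^d$ lead us to
work in $\ZZ^s$ for every $s\le d$. As before, each site lies in $W$
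independently with probability $q$.

\subsection{Local cores}
For $1\le k\le s$, a \emph{$k$-box} is a finite product of intervals
$P\subset\ZZ^s$ together with a set $D$ of $s+k$ directions. The set $D$
contains both directions along each of $k$ \emph{free} axes. Along every
other axis, $D$ contains one direction and $P$ has thickness one. A
\emph{local core} of $P$ is a nonempty set $S\subset P\cap W$ such that
\begin{equation}\label{eq:local}
 \#\{u\in D:\ x+u\in S\cup(W\setminus P)\}\ge s+1
 \qquad\text{for every }x\in S.
\end{equation}
In effect the directions missing from $D$ lead to infected sites, and the
other sites outside $P$ keep their initial states. Call $P$
\emph{obstructed} if it has a local core. This event is increasing in $W$
and depends only on the sites in or adjacent to $P$. Let $f_{s,k}(m)$ be its
probability for a \emph{$k$-cube of side $m$}, that is, when all free sides
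have length $m$. By symmetry the position of the cube and the choice of $D$
do not matter.

When $k=1$, every direction of $D$ must be counted in~\eqref{eq:local}. A
local core is then the whole segment, so
\begin{equation}\label{eq:line}
 f_{s,1}(m)\le q^m .
\end{equation}

\begin{lemma}[Reduction to cells]\label{lem:cells}
For $n\ge3$,
\[
 \PP([n]^d\text{ does not fill})\le
 \sum_{s=1}^d\binom ds2^{d-s}f_{s,s}(n-2).
\]
\end{lemma}
\begin{proof}
Given a core $S$, choose a site of $S$ with the largest number $s$ of
coordinates in $[2,n-1]$. Let $P$ be the cube obtained by letting those
coordinates range over $[2,n-1]$. Each site of $P$ has an inward neighbour
along each of the other $d-s$ axes, and by maximality none of these is in
$S$. Hence $s\ge1$, and a site of $S\cap P$ has at most $s-1$ of its other
$2s$ neighbours outside $S$. All $2s$ of them belong to $[n]^d$. So $S\cap P$
is a local core of $P$, regarded as an $s$-cube in the copy of $\ZZ^s$ that
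contains it. There are $\binom ds2^{d-s}$ possible cubes $P$ for each $s$.
\end{proof}

Let $k\ge2$ and let $X\subset P$ be $k$-boxes with the same set $D$. A
\emph{position} is a translate of $X$ contained in $P$. If $Y$ and $Y+u$ are
positions, where $u$ is a direction, we call $(Y+u)\setminus Y$ a
\emph{front}. It is a $(k-1)$-box with direction set $D\setminus\{-u\}$
(Figure~\ref{fig:slide}).

\begin{lemma}[Sliding]\label{lem:slide}
If $P$ is obstructed, then either every position is obstructed or some
front is obstructed.
\end{lemma}
\begin{proof}
Let $S$ be a local core of $P$. For every $Y\subset P$ we have
\[
 S\cup(W\setminus P)\subset(S\cap Y)\cup(W\setminus Y).
\]
So every position that meets $S$ is obstructed. Suppose some position misses
$S$. The positions cover $P$ and are linked by unit steps, so there are
positions $Y$ missing $S$ and $Y+u$ meeting $S$. Their front $F$ meets $S$.
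For $x\in F$ we have $x-u\in Y\subset P\setminus S$, so $-u$ is not counted
in~\eqref{eq:local}. Thus $S\cap F$ is a local core of $F$.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=5mm,y=5mm,font=\footnotesize,>=latex]
  \draw (0,0) rectangle (8,6);
  \node at (7.4,.6) {$P$};
  \filldraw[fill=blue!12,draw=blue!55!black] (1,1.8) rectangle (4,4.8);
  \filldraw[fill=orange!30,draw=orange!70!black] (4,1.8) rectangle (4.6,4.8);
  \node at (2.5,4) {$Y$};
  \draw[->] (1.8,2.9)--(3.2,2.9);
  \node at (2.5,2.4) {$u$};
  \node at (4.3,1.2) {$F$};
  \fill (4.3,3.7) circle (2pt);
  \node[right] at (4.6,3.7) {site of $S$};
  \begin{scope}[xshift=6cm]
    \draw (0,0) rectangle (6,6);
    \foreach \y in {0,1.5,3,4.5}{
      \fill[blue!8] (0,\y) rectangle (6,\y+1.1);
      \foreach \x in {0,1.5,3,4.5}{
        \filldraw[fill=blue!22,draw=blue!55!black]
          (\x,\y) rectangle (\x+1.1,\y+1.1);}}
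    \draw (0,0) rectangle (6,6);
    \draw[<->] (6.4,0)--(6.4,1.1);
    \node[right] at (6.4,.55) {$b$};
    \draw[<->] (-.4,0)--(-.4,6);
    \node[left] at (-.4,3) {$n$};
  \end{scope}
\end{tikzpicture}
\caption{On the left, $Y$ misses $S$ and its front $F$ meets $S$. On the
right are the separated slabs and small cubes of Lemma~\ref{lem:step}.}
\label{fig:slide}
\end{figure}

\subsection{An oriented path}
\begin{lemma}[Too few directions]\label{lem:path}
For every $\eps>0$ there are $c,K>0$ such that $f_{s,k}(m)\le e^{-csm}$
whenever $s,m\ge K$ and $q(s+k)\le(1-\eps)s$.
\end{lemma}
\begin{proof}
Call $x$ \emph{heavy} if $x+u\in W$ for at least $s+1$ directions $u\in D$.
By Hoeffding's inequality this has probability at most $e^{-\eps^2s}$.
Every site of a local core $S$ is heavy.

Take $x_0\in S$ and orient each free axis towards the end of the cube
farther from $x_0$, breaking ties by a fixed rule. Each of these ends is at
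least $\lfloor m/2\rfloor$ steps away. At a site of $S$, at most $k-1$
directions of $D$ go uncounted in~\eqref{eq:local}. So if all $k$ forward
neighbours lie in the cube, one of them is in $S$. Hence $S$ contains an
oriented path $x_0,\ldots,x_{3j}$ with $j=\lfloor m/6\rfloor$. Such a path
is a geodesic, so $x_0,x_3,\ldots,x_{3j}$ have disjoint neighbourhoods and
are heavy independently. Summing over the at most $m^kk^{3j}$ paths gives
\[
 f_{s,k}(m)\le\exp\{s\log m+\tfrac12m\log s-\tfrac16\eps^2sm\}.
\]
For large $s$ and $m$ this is at most $e^{-\eps^2sm/12}$.
\end{proof}

\subsection{Freeing one more axis}
The next lemma costs one exponential in the side length and almost nothing
in the rate of decay. The first feature gives the tower height, and the
second gives the constant in~\eqref{eq:linear}.

\begin{lemma}[The induction step]\label{lem:step}
There is $L_*$, depending only on $p$, with the following property. Let
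$2\le k\le s$ and $\lambda\in[1/2,1]$, and let $L\ge\max\{L_*,k^2\}$ be an
integer. If $f_{s,k-1}(m)\le q^{\lambda m}$ for all $m\ge L$, then
\[
 f_{s,k}(n)\le q^{(\lambda-1/L)n}\qquad\text{for all }n\ge2^{L^{k+1}}.
\]
\end{lemma}
\begin{proof}
We omit the index $s$. Put $b=\lceil n^{1/3}\rceil\ge L$ and
$t=\lfloor n/(b+2)\rfloor$, and note that $k\le L\le\log_2n$. All estimates
below hold once $L_*$ is large, with constants depending only on $p$. We
apply Lemma~\ref{lem:slide} three times. When $X$ is a cube of side $m$, there
are at most $2k|P|$ fronts, and each is a $(k-1)$-cube of side $m$.

\emph{A small cube.} Slide a cube of side $m\ge L$ in a cube of side $m+1$.
The larger cube is unobstructed if one given position and all the fronts are
unobstructed. By Harris's inequality,
\[
 1-f_k(m+1)\ge(1-f_k(m))(1-a_m),\qquad
 a_m=2k(m+1)^kq^{\lambda m}.
\]
Since $k\le\sqrt m$ and $\lambda\ge1/2$, we have $\sum_{m\ge L}a_m\le1/2$.
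A cube that misses $W$ is unobstructed, so $1-f_k(L)\ge p^{L^k}$. As
$L^k\le(\log_2n)/L$, we obtain
\[
 1-f_k(b)\ge\tfrac12\,p^{L^k}\ge n^{-1/6}.
\]

\emph{A slab.} Let $g$ be the probability that a $k$-box with free sides
$n,\ldots,n,b$ is obstructed. Slide a cube of side $b$ in this slab. Since
$k\ge2$, the slab has a side of length $n$, along which we can place $t$
positions separated by two layers. They are obstructed independently.
Because $tn^{-1/6}\sim n^{1/2}$ is much larger than $b$,
\[
 g\le2kn^kq^{\lambda b}+(1-n^{-1/6})^t\le3kn^kq^{\lambda b}.
\]

\emph{The whole cube.} Slide the slab in a cube of side $n$. It can move
along one axis only, so there are at most $2n$ fronts, each a $(k-1)$-cube
of side $n$. Again $t$ positions are obstructed independently. Using
$bt=n-O(n^{2/3})$ and $k\le\log_2n$, we get
\[
 f_k(n)\le2nq^{\lambda n}+g^t
 \le q^{\lambda n}\exp\{O(n^{2/3}\log^2n)\}.
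\]
The last factor is at most $q^{-n/L}$, since $n/L\ge n/\log_2n$.
\end{proof}

\subsection{Towers and linear sides}
Below, \emph{with high probability} means with probability tending to one as
$d\to\infty$, uniformly over the stated range of $n$.

\begin{proposition}[Above the curve]\label{prop:tower}
Fix $\rho\in(0,1]$ with $q(2-\rho)<1$. For $H(n)\ge\rho d$, the box $[n]^d$
fills with high probability.
\end{proposition}
\begin{proof}
Choose $\rho'\in(0,\rho)$ and $\eps>0$ with $q(2-\rho')\le1-\eps$. Let $d$
be large and put
\[
 h=\lceil\rho'd\rceil,\qquad L_0=d^2,\qquad L_{i+1}=2^{L_i^{d+1}}.
\]
Fix $1\le s\le d$ and let $k=\max\{1,s-h\}$. Then $f_{s,k}(m)\le q^m$ for
all $m\ge L_0$. For $k=1$ this is~\eqref{eq:line}. Otherwise $s>\rho'd$ and
$s+k=2s-h\le(2-\rho')s$, so it follows from Lemma~\ref{lem:path}. Now apply
Lemma~\ref{lem:step} $s-k\le h$ times, with $L=L_0,L_1,\ldots$ in turn. The
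total loss in $\lambda$ is at most $d/L_0\le1/2$, so
$f_{s,s}(m)\le q^{m/2}$ for $m\ge L_h$. By Lemma~\ref{lem:cells}, a box with
$n\ge L_h+2$ fails to fill with probability at most $3^dq^{d^2/2}=o(1)$.

It remains to bound $L_h$. The numbers $M_i=L_i^{2d}$ satisfy
$M_0\le2^{2^d}\le\T_{H(d)+2}$ and $M_{i+1}=2^{2dL_i^{d+1}}\le2^{M_i}$. Hence
$L_h+2\le M_h\le\T_{H(d)+2+h}$. This is less than $n$, because
$H(d)+2+h<\rho d\le H(n)$.
\end{proof}

\begin{proposition}[Above one half]\label{prop:half}
Suppose $p>1/2$.
\begin{enumerate}
\item[(i)] Fix $a>0$ with $2q^a<1$. For $n\ge ad$, the box $[n]^d$ fills
with high probability.
\item[(ii)] For $3\le n\le d$, the torus $\ZZ_n^d$ fills with high
probability.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\eps=1-2q>0$. For (i), apply Lemma~\ref{lem:path} with $k=s$, and
enlarge $K$ so that $cKa>\log3$. The terms with $s\ge K$ in
Lemma~\ref{lem:cells} sum to at most $3^de^{-cK(n-2)}=o(1)$. Next choose
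$\lambda\in(1/2,1)$ with $2q^{\lambda a}<1$. For each $s<K$, start
from~\eqref{eq:line} and apply Lemma~\ref{lem:step} $s-1$ times, always with
$L\ge K/(1-\lambda)$. This gives $f_{s,s}(m)\le q^{\lambda m}$ for all large
$m$. So the terms with $s<K$ sum to at most
$Kd^K2^dq^{\lambda(n-2)}=o(1)$.

For (ii), let $x$ belong to a core $S$ of the torus. Let $E$ be the set of
directions from $x$ into $S$, and $D$ the set of all directions. Then
$|E|>d$ and $Z_x(E,D)>d|E|$, so
\[
 Z_x(E,D)-q|E||D|>\eps d|E|>\eps d^2 .
\]
Thus $x$ is not $\eps$-regular. By Lemma~\ref{lem:regular}, such a site
exists with probability at most $2(16d)^de^{-\eps^2d^2/6}=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By compactness, it suffices to prove~\eqref{eq:curve} along sequences with
$d\to\infty$ on which $\min\{H(n)/d,1\}$ has a limit $\rho_0$. Put
$p_0=(1-\rho_0)/(2-\rho_0)$, and recall that the probability of filling
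increases with $p$.

If $0<p<p_0$, then $\rho_0<1$ and $q(2-\rho_0)>1$.
Proposition~\ref{prop:lower}, with $\rho$ slightly larger than $\rho_0$,
gives $\liminf p_c\ge p$ on the torus. By~\eqref{eq:compare} the same holds
on the box.

Now let $p_0<p<1$, so that $q(2-\rho_0)<1$. If $\rho_0>0$, apply
Proposition~\ref{prop:tower} with $\rho$ slightly smaller than $\rho_0$.
The box, and hence the torus, fills with high probability. If $\rho_0=0$,
then $p>1/2$. Proposition~\ref{prop:half}(i) with $a=1$ covers both graphs
when $n\ge d$, and part (ii) covers the remaining tori. In each case
$\limsup p_c\le p$. This proves~\eqref{eq:curve}.

Finally suppose $n/d\to a\in(0,\infty)$. If $p>\max\{1/2,1-2^{-1/a}\}$, then
$2q^{a'}<1$ for some $a'<a$, and the box fills with high probability by
Proposition~\ref{prop:half}(i). Since $H(n)/d\to0$, the lower bound above
gives $\liminf p_c\ge1/2$. For the other term, consider the $2^{d-1}$
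disjoint lines $[n]\times\{y\}$ with $y\in\{1,n\}^{d-1}$. A site on such a
line has only $d-1$ neighbours off it, so a line contained in $W$ is a core.
The box therefore fills with probability at most $\exp\{-2^{d-1}q^n\}$,
which tends to zero when $p<1-2^{-1/a}$. This proves~\eqref{eq:linear}.
\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{2pt plus 1pt minus 1pt}

\bibitem{AL}
M.~Aizenman and J.~L.~Lebowitz,
\emph{Metastability effects in bootstrap percolation},
J. Phys. A \textbf{21} (1988), 3801--3813.

\bibitem{AMS}
E.~D.~Andjel, T.~S.~Mountford and R.~H.~Schonmann,
\emph{Equivalence of exponential decay rates for bootstrap percolation like
cellular automata},
Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{31} (1995), 13--25.

\bibitem{BBDCM}
J.~Balogh, B.~Bollob\'as, H.~Duminil-Copin and R.~Morris,
\emph{The sharp threshold for bootstrap percolation in all dimensions},
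Trans. Amer. Math. Soc. \textbf{364} (2012), 2667--2701.

\bibitem{BBM}
J.~Balogh, B.~Bollob\'as and R.~Morris,
\emph{Majority bootstrap percolation on the hypercube},
Combin. Probab. Comput. \textbf{18} (2009), 17--51.

\bibitem{CC}
R.~Cerf and E.~N.~M.~Cirillo,
\emph{Finite size scaling in three-dimensional bootstrap percolation},
Ann. Probab. \textbf{27} (1999), 1837--1850.

\bibitem{CM}
R.~Cerf and F.~Manzo,
\emph{The threshold regime of finite volume bootstrap percolation},
Stochastic Process. Appl. \textbf{101} (2002), 69--82.

\bibitem{CLR}
J.~Chalupa, P.~L.~Leath and G.~R.~Reich,
\emph{Bootstrap percolation on a Bethe lattice},
J. Phys. C \textbf{12} (1979), L31--L35.

\bibitem{DRS}
B.~Durand, A.~Romashchenko and A.~Shen,
\emph{Fixed-point tile sets and their applications},
J. Comput. System Sci. \textbf{78} (2012), 731--764.
\href{https://arxiv.org/abs/0910.2415}{arXiv:0910.2415}.

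\bibitem{Harris}
T.~E.~Harris,
\emph{A lower bound for the critical probability in a certain percolation
process},
Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

\bibitem{Hoeffding}
W.~Hoeffding,
\emph{Probability inequalities for sums of bounded random variables},
J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{Holroyd}
A.~E.~Holroyd,
\emph{Sharp metastability threshold for two-dimensional bootstrap
percolation},
Probab. Theory Related Fields \textbf{125} (2003), 195--224.

\bibitem{KP}
V.~Koval and Y.~Peres,
\emph{The tower transition in majority bootstrap percolation},
preprint, 2026.
\href{https://arxiv.org/abs/2611.33087}{arXiv:2611.33087}.

\bibitem{Morris}
R.~Morris,
\emph{Monotone cellular automata},
in \emph{Surveys in Combinatorics 2017},
London Math. Soc. Lecture Note Ser., vol.~440, Cambridge Univ. Press,
2017, pp.~312--371.

\bibitem{Schonmann}
R.~H.~Schonmann,
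\emph{On the behavior of some cellular automata related to bootstrap
percolation},
Ann. Probab. \textbf{20} (1992), 174--193.

\end{thebibliography}
\end{document}
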